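\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Gh}{\widehat{\mathcal{G}}}
\newcommand{\Gt}{\widetilde{\mathcal{G}}}
\newcommand{\HG}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}^3}
\newcommand{\lD}{\lambda_1^{\mathrm D}}
\newcommand{\mK}{\mathsf{K}}
\newcommand{\mV}{\mathsf{V}}
\newcommand{\mE}{\mathsf{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title[When does girth impede diffusion?]{When does girth impede diffusion? Sharp eigenvalue bounds for planar and minor-free quantum graphs}
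\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that among planar metric graphs of girth $s$ the circle maximizes every eigenvalue of the standard Laplacian. In particular, the spectral gap is at most $4\pi^2/s^2$, with equality only for equilateral pumpkins. The proof realizes the edge lengths as dihedral angles of a hyperbolic polyhedron. For general graphs this estimate is known to fail. We show that in every proper minor-closed class the number of eigenvalues not exceeding $4\pi^2/s^2$ is at least proportional to the Betti number, so that the sharp estimate has only finitely many exceptional topologies. For arbitrary graphs, we show that the girth controls the excess of the spectral gap over the bottom of the spectrum of the universal cover.
\end{abstract}

\maketitle

\section{Introduction and main results}

Diffusion on a network of thin wires is modelled by the Laplacian on a metric graph with standard (continuity and Kirchhoff) vertex conditions \cite{BK13}. Throughout, $\G$ is a compact, connected metric graph containing at least one cycle, and
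\[
0=\lambda_1<\lambda_2\le\lambda_3\le\dots
\]
are the eigenvalues of this operator.\footnote{Notation, and the results we quote from the literature, are in Appendix~\ref{app}.} The spectral gap $\lambda_2$ is the rate of convergence to equilibrium. We write $L$ for the total length, $\beta$ for the first Betti number, and $s$ for the \emph{girth}, the length of a shortest cycle.

Berkolaiko, Kennedy, Kurasov and Mugnolo \cite{BKKM23} asked which single geometric quantity can force diffusion to be slow, and proposed the girth. They proved a sharp girth bound in the presence of a Dirichlet vertex (Theorem~\ref{thm:dir} below). Its expected counterpart for standard conditions is
\begin{equation}\label{eq:main}
\lambda_2(\G)\le\frac{4\pi^2}{s^2}.
\end{equation}
They obtained \eqref{eq:main} for graphs with a suitable reflection symmetry and for some special families. They also found that it is false in general, whatever the constant. Mugnolo \cite{Mug26} has since used their counterexamples to rule out many other bounds.

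\begin{example}\label{ex}
\begin{enumerate}
\item The circle of length $s$ has $\lambda_n=(2\pi\lfloor n/2\rfloor/s)^2$.
\item The \emph{equilateral pumpkin} consists of $m\ge2$ edges of length $s/2$ joining two vertices. It has $\beta=m-1$ and $\lambda_2=\dots=\lambda_{\beta+2}=4\pi^2/s^2<\lambda_{\beta+3}$.
\item For a simple $d$-regular graph with unit edge lengths, $\sqrt{\lambda_2}=\arccos(\nu_2/d)$, where $\nu_2$ is the second largest adjacency eigenvalue \cite{Bel85}. The Ramanujan graphs of \cite{LPS88} have $\nu_2\le2\sqrt{d-1}$ and unbounded girth, so $s^2\lambda_2$ is unbounded \cite{BKKM23}.
\item The Heawood graph has $14$ vertices, $d=3$, $s=6$ and $\nu_2=\sqrt2$, and it embeds in the torus. It already violates \eqref{eq:main}, since $s\sqrt{\lambda_2}=6\arccos(\sqrt2/3)\approx6.48>2\pi$.
\end{enumerate}
\end{example}

We show that the obstruction to \eqref{eq:main} is topological. None of our results assumes anything about symmetry, vertex degrees or individual edge lengths.

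\subsection{Estimates for planar graphs}\label{sec:planar}

For planar graphs \eqref{eq:main} always holds, and it extends to the whole spectrum.

\begin{theorem}\label{thm:planar}
Among planar metric graphs of girth $s$, the circle maximizes every eigenvalue. That is, if $\G$ is planar, then
\begin{equation}\label{eq:planar}
\lambda_n(\G)\le\frac{4\pi^2}{s^2}\left\lfloor\frac n2\right\rfloor^2\qquad\text{for all } n\ge1.
\end{equation}
For $n=2$, equality holds if and only if $\G$ is an equilateral pumpkin.
\end{theorem}

The circle is the pumpkin with two edges. By Example~\ref{ex}(4), the theorem does not extend to graphs on the torus.

The cases $n\ge4$ follow from Euler's formula and a known bound in terms of $L$ and $\beta$ \cite{Ari16,BKKM17}. For the spectral gap that argument gives only $9\pi^2/s^2$, and the substance of the theorem lies in the cases $n=2,3$.

Our starting point is that the condition $s>2\pi$ is essentially the condition, due to Bao and Bonahon \cite{BB02}, for the edge lengths to be the exterior dihedral angles of a hyperideal polyhedron. The Gauss map of the polyhedron (cf.\ \cite{HR93}) then draws $\G$ at unit speed in de Sitter space, and its four coordinates are our test functions. The idea of taking test functions from a geometric realization of a planar graph goes back to Spielman and Teng \cite{ST07}, who used circle packings. Pl\"umer \cite{Plu21} adapted their method to metric graphs, obtaining bounds that involve the reciprocals of the edge lengths. In place of the usual centre-of-mass normalization we use a Perron--Frobenius argument, which reaches $\lambda_3$ as well as $\lambda_2$.

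\subsection{Estimates for graphs with an excluded minor}\label{sec:minor}

If any fixed complete graph $\mK_h$ is excluded as a minor, the constant $4\pi^2$ is still correct once the graph has enough cycles. It then bounds a number of eigenvalues proportional to $\beta$.

\begin{theorem}\label{thm:minor}
There is an absolute constant $c>0$ such that, if $h\ge4$ and $\G$ has no $\mK_h$ minor, then
\begin{equation}\label{eq:minor}
\lambda_n(\G)\le\frac{4\pi^2}{s^2}\qquad\text{for all } n\le c\,h^{-22}\beta .
\end{equation}
\end{theorem}

Pumpkins show that both the constant $4\pi^2$ and the linear dependence on $\beta$ are optimal. We have not tried to optimize the exponent $22$. Eigenvalue bounds for minor-free combinatorial graphs, in terms of the order and the maximal degree, are given in \cite{BLR10,KLPT11}. Our proof is different: it develops the analysis of ``serious points'' of a ground state introduced in \cite{BKKM23}.

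\begin{corollary}\label{cor:minor}
\begin{enumerate}
\item In every proper minor-closed class of graphs, only finitely many graphs of minimal degree at least three admit edge lengths for which \eqref{eq:main} fails.
\item There are absolute constants $c_1,c_2>0$ such that for all $h\ge4$
\[
c_1\log h\le\sup\big\{s\sqrt{\lambda_2(\G)}\colon \G\text{ has no $\mK_h$ minor}\big\}\le c_2\log h .
\]
In particular, the girth alone bounds the spectral gap on a minor-closed class if and only if the class is proper.
\end{enumerate}
\end{corollary}

Here a class is called proper if it omits some $\mK_h$. The graphs embeddable in a given closed surface are an example. The degree condition in (1) only serves to discard pendant trees and subdivisions.

\subsection{Estimates based on girth and one further quantity}\label{sec:general}

For arbitrary graphs, a girth bound becomes true once a single term is added. Let $\lambda_0(\Gt)$ be the bottom of the spectrum of the Laplacian on the universal covering tree $\Gt$.

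\begin{theorem}\label{thm:cover}
For every $\G$ and every $0<R<s/2$,
\begin{equation}\label{eq:coverR}
\lambda_2(\G)\le\max\left\{\lambda_0(\Gt)+\frac{\pi^2}{R^2},\ \frac{\pi^2}{(s-2R)^2}\right\}.
\end{equation}
In particular, taking $R=s/3$,
\begin{equation}\label{eq:cover}
\lambda_2(\G)\le\lambda_0(\Gt)+\frac{9\pi^2}{s^2}.
\end{equation}
\end{theorem}

This is an inequality of Alon--Boppana type. For combinatorial graphs such inequalities are known under the assumption of regularity \cite{Nil91}, of a fixed universal cover \cite{Gre95}, or of an average degree that survives the deletion of balls \cite{Jia19}. The error term in \eqref{eq:cover} depends on the girth only. Ramanujan graphs show that the coefficient of $\lambda_0(\Gt)$ cannot be lowered, and the circle shows that $9\pi^2$ cannot be replaced by less than $4\pi^2$. The choice $2R=s-\pi\lambda_0(\Gt)^{-1/2}$ gives the constant $4\pi^2+o(1)$ as $s^2\lambda_0(\Gt)\to\infty$. We do not know whether $4\pi^2$ is always admissible.

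The last estimate is needed for Corollary~\ref{cor:minor}.

\begin{proposition}\label{prop:betti}
Every $\G$ satisfies $s\sqrt{\lambda_2(\G)}\le2\pi+\log\beta$.
\end{proposition}

Equality holds for the circle. The order $\log\beta$, with worse constants, can also be obtained by combining \cite{Ari16} with the girth bound of \cite{BS02}.

\section{Proofs}

For real $u,v\in H^1(\G)$ we put
\[
Q(u,v)=\int_\G(u'v'-uv)\,dx,\qquad Q(u)=Q(u,u).
\]
By the min-max principle, $\lambda_n<1$ if $Q$ is negative definite on an $n$-dimensional space. By scaling, to prove $\lambda_n\le4\pi^2/s^2$ for a graph it suffices to prove $\lambda_n<1$ for all its rescaled copies with $s>2\pi$.

\subsection{Proof of the estimates in Section~\ref{sec:planar}}

\begin{definition}\label{def:poly}
A metric graph embedded in the sphere is \emph{polyhedral} if
\begin{itemize}
\item[(P0)] it is simple and $3$-connected, and all its edges are shorter than $\pi$;
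\item[(P1)] every cycle has length at least $2\pi$, and every cycle of length $2\pi$ bounds a face;
\item[(P2)] every path that joins two distinct vertices of a face, and is not contained in the boundary of that face, is longer than $\pi$.
\end{itemize}
\end{definition}

These are the hypotheses of the theorem of Bao and Bonahon (Theorem~\ref{thm:BB}).

\begin{proposition}\label{prop:desitter}
Let $\G$ be a connected subgraph, of minimal degree at least two, of a polyhedral graph $\Gh$. Assume that $\Gh$ has girth greater than $2\pi$, or that $\G$ has minimal degree at least three. Then $\lambda_3(\G)<1$.
\end{proposition}

\begin{proof}
We work in $\R^4$ with the form $\ip xy=-x_0y_0+x_1y_1+x_2y_2+x_3y_3$, and take $\Hyp=\{x\colon\ip xx=-1,\ x_0>0\}$. Let $P$ be the polyhedron associated with $\Gh$ by Theorem~\ref{thm:BB}, and let $X_v$ be the outer unit normal of its face $F_v$. Thus
\[
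P=\{x\in\Hyp\colon\ip x{X_v}\le0\text{ for all }v\},\qquad\ip{X_v}{X_v}=1,
\]
and $\ip{X_v}{X_w}=\cos\ell_{vw}$ for every edge $vw$ of $\Gh$.

\emph{Step 1: a point in each face.} For an edge $vw$ of $\Gh$ let
\[
n_{vw}=\frac{X_w-\cos\ell_{vw}\,X_v}{\sin\ell_{vw}} .
\]
This is a unit vector orthogonal to $X_v$. In the hyperbolic plane $\Hyp\cap X_v^\perp$ it is the outer normal of the side $F_v\cap F_w$ of the polygon
\[
F_v=\{x\in\Hyp\cap X_v^\perp\colon\ip x{n_{vw}}\le0\text{ for all edges $vw$ of }\Gh\}.
\]
Since $P$ has no vertex in $\Hyp$, the sides of $F_v$ are pairwise disjoint complete geodesics. Hence $|\ip{n_{vw}}{n_{vw'}}|\ge1$ for $w\neq w'$. A positive sign would mean that the two half-planes are nested, which is impossible because both geodesics lie in $F_v$. Therefore
\begin{equation}\label{eq:sides}
\ip{n_{vw}}{n_{vw'}}\le-1\qquad(w\ne w').
\end{equation}
Equality means that the two sides meet at a vertex on the sphere at infinity. This does not occur if $\Gh$ has girth greater than $2\pi$.

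For a vertex $v$ of $\G$ define
\[
N_v=\sum_{w\colon vw\in\mE(\G)}n_{vw}.
\]
Under either assumption of the proposition, \eqref{eq:sides} gives $\ip{N_v}{n_{vw}}<0$ for every edge $vw$ of $\Gh$. Summing over the edges of $\G$ at $v$ gives $\ip{N_v}{N_v}<0$. Moreover $\ip{N_v}x\le0$ for $x\in F_v$, so the timelike vector $N_v$ is future-directed. It is thus a positive multiple of a point in the relative interior of $F_v$. Such a point lies on the plane of no other face, and so
\begin{equation}\label{eq:B}
B_{vw}:=-\ip{X_v}{N_w}\quad\text{satisfies}\quad B_{vv}=0,\qquad B_{vw}>0\quad(v\ne w),
\end{equation}
where $v$ and $w$ range over the vertices of $\G$.

\emph{Step 2: test functions.} Define $X\colon\G\to\R^4$ on the edge $vw$ by
\[
X(t)=\cos t\,X_v+\sin t\,n_{vw},\qquad0\le t\le\ell_{vw}.
\]
Then $X(\ell_{vw})=X_w$ and $-X'(\ell_{vw})=n_{wv}$. So $X$ is continuous and does not depend on the orientation of the edges. For $y\in\R^4$ let $u_y=\ip Xy\in H^1(\G)$. Since $u_y''=-u_y$ on each edge, integration by parts yields
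\begin{equation}\label{eq:T}
Q(u_y,u_z)=-\sum_v\ip{X_v}y\ip{N_v}z=\ip{Ty}z,\qquad\text{where}\quad Ty:=-\sum_v\ip{X_v}y\,N_v .
\end{equation}
The operator $T$ on $\R^4$ is symmetric with respect to $\ip\cdot\cdot$, because $Q$ is symmetric. Its trace is $-\sum_v\ip{X_v}{N_v}=0$.

\emph{Step 3: the spectrum of $T$.} The graph $\G$ has at least three vertices, so by \eqref{eq:B} all entries of $B^2$ are positive. By the Perron--Frobenius theorem, $Ba=\rho a$ for some $\rho>0$ and some positive vector $a$, and all other eigenvalues of $B$ have modulus less than $\rho$. The vector $p=\sum_wa_wN_w$ is timelike, being a positive combination of future-directed timelike vectors, and
\[
Tp=\sum_{v,w}B_{vw}a_wN_v=\rho p .
\]
The space $p^\perp$ is Euclidean and invariant under $T$. It therefore has an orthonormal basis $e_1,e_2,e_3$ of eigenvectors, with real eigenvalues $\tau_1\le\tau_2\le\tau_3$.

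Every non-zero eigenvalue $\tau$ of $T$ is an eigenvalue of $B$. Indeed, if $Ty=\tau y\neq0$, then the vector $b_v=-\ip{X_v}y$ is non-zero and $(Bb)_v=-\ip{X_v}{Ty}=\tau b_v$. It follows that $\tau_1>-\rho$. Since $T$ has trace zero,
\[
2\tau_2\le\tau_2+\tau_3=-\rho-\tau_1<0 .
\]
By \eqref{eq:T}, the functions $u_p,u_{e_1},u_{e_2}$ are pairwise $Q$-orthogonal, and $Q$ takes on them the negative values $\rho\ip pp$, $\tau_1$, $\tau_2$. Hence $\lambda_3(\G)<1$.
\end{proof}

\begin{proof}[Proof of inequality \eqref{eq:planar}]
Scale so that $s>2\pi$, and subdivide so that $\G$ is simple with all edges shorter than $\pi$. By Lemma~\ref{lem:pendant}, replacing $\G$ by a $2$-connected block decreases neither the eigenvalues nor the girth. So we may assume that $\G$ is $2$-connected. Embed it in the sphere; every face is then bounded by a cycle.

Choose $\varepsilon>0$ smaller than half the length of the shortest edge. Place a new vertex in each face, and join it to every vertex of that face by an edge of length $\pi-\varepsilon$. The resulting graph $\Gh$ is a simple triangulation with at least five vertices, so (P0) holds.

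A cycle of $\Gh$ through exactly one new vertex contains two new edges and at least one old edge. A cycle through more new vertices contains at least four new edges. Thus $\Gh$ has girth greater than $2\pi$, which gives (P1). The ends of a path as in (P2) are joined by an edge of the triangular face. This edge is shorter than $\pi$ and forms a cycle with the path, which gives (P2). Proposition~\ref{prop:desitter} now yields $\lambda_3(\G)<1$, proving \eqref{eq:planar} for $n\le3$.

Now let $j=\lfloor n/2\rfloor\ge2$. There is nothing to prove for a circle, so let $\beta\ge2$. There are $\beta+1$ faces and each edge lies on two of them, so $2L\ge(\beta+1)s$. By Theorem~\ref{thm:ariturk},
\[
\sqrt{\lambda_n}\le\sqrt{\lambda_{2j+1}}\le\frac{2\pi}s\cdot\frac{2j-1+\frac32\beta}{\beta+1}\le\frac{2\pi j}s .
\]
The last inequality is equivalent to $(j-\frac32)\beta\ge j-1$, which holds for $j,\beta\ge2$.
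\end{proof}

For the case of equality we show that a leafless extremal graph other than a pumpkin would itself be polyhedral.

\begin{lemma}\label{lem:sep}
Suppose that $\G$ has no leaves, $s=2\pi$ and $\lambda_2\ge1$. Let $S\subset\G$ be a single point, a path of length at most $\pi$, a cycle of length $2\pi$, or a pair of points at distance at least $\pi$. If $\G\setminus S$ is disconnected, then $\G$ is an equilateral pumpkin.
\end{lemma}

\begin{proof}
A path with its ends in $S$ and its interior outside $S$ has length at least $\pi$. For a pair of points this is the hypothesis. In the other cases the path can be closed to a cycle by an arc of $S$ of length at most $\pi$. As $\G$ has no leaves, Theorem~\ref{thm:dir} applies to each component $U$ of $\G\setminus S$ and gives $\lD(U)\le1$.

Take any two components $U_1,U_2$, with positive ground states $\psi_1,\psi_2$ extended by zero. For some $a>0$ the function $\psi_1-a\psi_2$ has mean zero. Since $\lambda_2\ge1$, we must have $\lD(U_1)=\lD(U_2)=1$, and $\psi_1-a\psi_2$ is an eigenfunction of $\G$.

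By the equality case of Theorem~\ref{thm:dir}, each $U_i$ is a star with legs of length $\pi/2$. Since $s=2\pi$, any two of its feet are distinct and cannot be joined within $S$ by a path shorter than $\pi$. No three points of $S$ have this property, so $U_i$ is a segment of length $\pi$. The Kirchhoff condition for $\psi_1-a\psi_2$ forces $U_1$ and $U_2$ to have the same two ends. Hence all components join the same two points, and $S$ consists of these points and at most two paths of length $\pi$ between them.
\end{proof}

\begin{proof}[Proof of the equality statement in Theorem~\ref{thm:planar}]
Pumpkins give equality by Example~\ref{ex}(2). Conversely, let $\G$ be planar with $s=2\pi$ and $\lambda_2=1$. Suppose first that $\G$ has no leaves and is not an equilateral pumpkin. Suppress the vertices of degree two, so that all degrees are at least three. No set $S$ listed in Lemma~\ref{lem:sep} disconnects $\G$. In particular, $\G$ has no cut points and no loops.

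Suppose that the space $\G\setminus\{x,y\}$ is disconnected for two vertices $x,y$. Then $\dist(x,y)<\pi$, and removing a shortest path $S$ from $x$ to $y$ leaves a connected set. Hence $\G\setminus\{x,y\}$ has exactly two components, and one of them is the interior of $S$. This component contains no vertex, so it is an edge shorter than $\pi$. The other component is not a single edge, since $\deg x\ge3$. Applying this to the ends of an arbitrary edge shows that $\G$ is simple with all edges shorter than $\pi$. It also shows that two vertices never separate two others. So (P0) holds.

A cycle of length $2\pi$ has connected complement in $\G$ and hence bounds a face. This is (P1). If (P2) failed for a face $A$, some path $S$ of length at most $\pi$ would meet the cycle $\partial A$ exactly in its two ends. Close $S$ to a Jordan curve by an arc inside $A$. This curve separates the two arcs of $\partial A\setminus S$, so $S$ disconnects $\G$, which is impossible. Thus $\G$ is polyhedral, and Proposition~\ref{prop:desitter} with $\Gh=\G$ contradicts $\lambda_2=1$.

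In general, let $\G_0$ be obtained from $\G$ by removing the pendant trees. By Lemma~\ref{lem:pendant} and \eqref{eq:planar} we have $\lambda_2(\G_0)=1$, so $\G_0$ is an equilateral pumpkin. Suppose that a tree is attached at $x\in\G_0$. The pumpkin has an eigenfunction $\psi$ for the eigenvalue $1$ with $\psi(x)\ne0$: a cosine if $x$ is one of its two vertices, and a sine supported on two edges otherwise. Extend $\psi$ by constants to the pendant trees. If $m$ is its mean over $\G$, then
\[
\int_\G(\psi-m)^2=\int_{\G_0}\psi^2+m^2|\G_0|+\int_{\G\setminus\G_0}(\psi-m)^2>\int_{\G_0}\psi^2=\int_\G(\psi')^2 ,
\]
because $m$ cannot equal both $0$ and $\psi(x)$. This contradicts $\lambda_2(\G)=1$. Hence $\G=\G_0$.
\end{proof}

\subsection{Proof of the estimates in Section~\ref{sec:minor}}

Fix $h\ge4$, and note that subdividing edges cannot create a $\mK_h$ minor. Let $\delta=\delta(h)\ge1$ be the constant of Theorem~\ref{thm:comb}(1). The letter $C$ denotes absolute constants that may change from line to line.

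In the next two statements, $\HG$ is a compact, possibly disconnected metric graph with no $\mK_h$ minor, all of whose cycles are longer than $2\pi$. If $Y$ is a set of vertices meeting every component, then the graph $\HG/Y$ obtained by identifying the points of $Y$ has Betti number
\[
\beta(\HG/Y)=|\mE|-|\mV\setminus Y| .
\]
This number is invariant under subdivision and increases with $Y$. The first lemma is a metric form of a familiar way of finding dense minors in graphs of large girth \cite{Tho83}.

\begin{lemma}\label{lem:forest}
\begin{enumerate}
\item Let $F\subset\HG$ be a union of $N$ disjoint rooted trees. Let $P_1,\dots,P_M$ be paths with both ends in $F$, whose interiors are disjoint from $F$ and from each other. Suppose that for each $i$ the lengths of $P_i$ and of the two tree paths from its ends to their roots add up to at most $\pi$. Then $M\le\delta N$.
\item Let $Y$ be a finite set such that every point of $\HG$ is within distance $\pi/2$ of $Y$. Then $\beta(\HG/Y)\le\delta|Y|$.
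\end{enumerate}
\end{lemma}

\begin{proof}
(1) A path $P_i$ with both ends in one tree would give a cycle of length at most $\pi$. Two paths joining the same pair of trees would give a cycle of length at most $2\pi$. Contracting the trees therefore produces a simple minor with $N$ vertices and $M$ edges.

(2) Let $r=\dist(\cdot,Y)$, and subdivide so that $r$ is monotone on each edge. At each vertex outside $Y$ choose one edge along which $r$ decreases. The chosen edges form $|Y|$ trees rooted at $Y$, and $\beta(\HG/Y)$ edges remain. For a remaining edge with upper end $v$, the sum of lengths in (1) equals $2r(v)\le\pi$.
\end{proof}

The main step is to show that a graph with many cycles cannot be drained quickly through few Dirichlet vertices. Unlike in Theorem~\ref{thm:dir}, these vertices may be arbitrarily close to each other.

\begin{proposition}\label{prop:drain}
Let $Z$ be a set of vertices meeting every component of $\HG$, and suppose that all other vertices have degree at least two. If $\lD(\Omega)\ge1$ for every component $\Omega$ of $\HG\setminus Z$, then
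\[
\beta(\HG/Z)\le C\delta^6|Z| .
\]
\end{proposition}

\begin{proof}
Write $b=\beta(\HG/Z)$, $z=|Z|$ and $r=\dist(\cdot,Z)$. Let $\psi$ be equal, on each component $\Omega$ of $\HG\setminus Z$, to the positive Dirichlet ground state. Then $\psi''=-\mu\psi<0$ on $\Omega$, where $\mu=\lD(\Omega)\ge1$. Subdivide at the finitely many critical points of $\psi$ and local maxima of $r$, so that both functions are strictly monotone on each edge. Call $t>0$ \emph{regular} if no vertex lies on $\{r=t\}$.

\emph{Step 1: $\psi$ mostly increases with $r$.} For regular $t$, let $w(t)$ be the number of points with $r=t$, and let $\kappa(t)=\beta(\{r\le t\}/Z)$. Summing the degrees in the graph $\{r\le t\}$ gives
\[
w(t)+2\kappa(t)=\sum_{v\in Z}\deg v+\sum_{0<r(v)<t}(\deg v-2).
\]
So $w+2\kappa$ is non-decreasing. It equals $2b$ for large $t$, whence
\begin{equation}\label{eq:w}
w(t)\le2b .
\end{equation}
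Monotonicity also gives $\int_0^{\pi/2}(w+2\kappa)\cos2t\,dt\le0$. By Lemma~\ref{lem:forest}(2), applied to $\{r\le t\}$, we have $0\le\kappa(t)\le\delta z$ for $t\le\pi/2$. Therefore $\int_0^{\pi/2}w\cos2t\,dt\le\delta z$, and the function $g=\sin(\min\{r,\pi/2\})$ satisfies
\[
\int_\HG\big((g')^2-g^2\big)=\int_0^{\pi/2}w(t)\cos2t\,dt-|\{r>\pi/2\}|\le\delta z-|\{r>\pi/2\}| .
\]
On each edge,
\[
\Big(g'-g\frac{\psi'}\psi\Big)^2=(g')^2-\mu g^2-\Big(g^2\frac{\psi'}\psi\Big)' .
\]
The last term integrates to zero over $\HG$. Its boundary values cancel at vertices outside $Z$ by the Kirchhoff condition. They vanish at $Z$, where $g$ and $\psi$ have simple zeros along each edge. Since $\mu\ge1$, we obtain
\begin{equation}\label{eq:defect}
|\{r>\pi/2\}|+\int_\HG\Big(g'-g\frac{\psi'}\psi\Big)^2\le\delta z .
\end{equation}

Call an interior point of an edge \emph{reversed} if $\psi$ decreases there in the direction of increasing $r$. At a reversed point with $r<\pi/2$, the integrand in \eqref{eq:defect} is at least $\cos^2r$. Put $\varepsilon=\pi/(16\delta)$. Since $\int_{\pi/2-\varepsilon}^{\pi/2}\cos^2t\,dt\ge\varepsilon^3/8$, there is a regular $t_0\in(\pi/2-\varepsilon,\pi/2)$ for which the set $W$ of reversed points on $\{r=t_0\}$ satisfies
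\begin{equation}\label{eq:W}
|W|\le8\delta z/\varepsilon^3\le C\delta^4z .
\end{equation}
From now on the points of $\{r=t_0\}$ are also vertices, and $\HG_0=\{r\le t_0\}$. By \eqref{eq:w} and \eqref{eq:defect},
\begin{equation}\label{eq:outer}
|\HG\setminus\HG_0|\le\delta z+2\varepsilon b .
\end{equation}

\emph{Step 2: descending paths.} Orient every edge in the direction of decreasing $\psi$. There are no directed cycles. At a vertex outside $Z$, the Kirchhoff condition gives an edge along which the derivative of $\psi$ away from the vertex is non-positive. By strict concavity this edge is outgoing. Following \cite{BKKM23}, call a vertex \emph{serious} if it has at least two outgoing edges. We claim that
\begin{equation}\label{eq:descent}
\text{a directed path with no serious interior vertex has length at most }\pi/2 .
\end{equation}
Along such a path put $y=-\psi'/\psi\ge0$. On the edges, $y'=\mu+y^2\ge1+y^2$. At an interior vertex, $|\psi'|$ on the only outgoing edge is the sum of $|\psi'|$ over the incoming edges, so $y$ does not jump down. Thus $\arctan y$ grows at rate at least one and stays in $[0,\pi/2]$, which proves \eqref{eq:descent}.

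Let $d^+(v)$ be the number of edges of $\HG_0$ leaving $v$. No edge leaves $Z$, so
\[
\kappa(t_0)=\sum_{v\in\mV(\HG_0)\setminus Z}\big(d^+(v)-1\big).
\]
The summand is $-1$ on $W$, at least $1$ at serious vertices, and $0$ elsewhere. So $\HG_0$ contains at most $\delta z+|W|$ serious vertices. Let $Y$ consist of these vertices together with $Z$ and $W$. By \eqref{eq:W}, $|Y|\le C\delta^4z$. Every other vertex of $\HG_0$ has exactly one outgoing edge in $\HG$, and this edge lies in $\HG_0$. These edges form a spanning forest $F$ of $\HG_0$, whose trees are rooted at the points of $Y$.

\emph{Step 3: $\HG\setminus\HG_0$ has at most $C\delta^5z$ components.} At most $|W|$ components have a boundary point in $W$. Let $U$ be any other component. At each boundary point $\psi$ increases into $U$, so its maximum over $\overline U$ is attained in $U$, necessarily at a serious vertex. Let $v$ be a serious vertex of $U$ with the least value of $\psi$, and start two directed paths from $v$ along different edges.

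Neither path meets another serious vertex in $U$. Each therefore continues uniquely to $\partial U$, and then follows $F$ to a root. By \eqref{eq:descent}, each has length at most $\pi/2$. They share only the point $v$, since there is no cycle of length at most $\pi$. Their initial segments up to $\partial U$ thus form a path $P_U$, with interior in $U$, that satisfies the hypothesis of Lemma~\ref{lem:forest}(1). By that lemma there are at most $\delta|Y|$ such components $U$, which proves the assertion of this step.

\emph{Step 4: conclusion.} Let $Z'$ be a maximal subset of $\HG\setminus\HG_0$ with pairwise distances greater than $\pi/2$. The balls of radius $\pi/4$ around its points are disjoint. If a point of $Z'$ shares its component of $\HG\setminus\HG_0$ with another, then its ball contains length at least $\pi/4$ of that component. By Step 3 and \eqref{eq:outer},
\[
|Z'|\le C\delta^5z+\frac4\pi(\delta z+2\varepsilon b)\le C\delta^5z+\frac b{2\delta}.
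\]
Every point of $\HG$ is within distance $\pi/2$ of $Z\cup Z'$. Lemma~\ref{lem:forest}(2) gives
\[
b\le\beta\big(\HG/(Z\cup Z')\big)\le\delta(z+|Z'|)\le C\delta^6z+\frac b2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Scale so that $s>2\pi$, and let $N\ge1$ be the number of eigenvalues below $1$. We must show that $\beta\le Ch^{22}N$, and may assume $\beta\ge2$. By Lemma~\ref{lem:pendant} we may remove pendant trees. After suppressing vertices of degree two, all degrees are at least three, and so $|\mV|\le2\beta$.

Let $K=C\delta^6$ be the constant of Proposition~\ref{prop:drain}, taken to be at least $1$, and put $M=256K^2h^3$. Apply the separator theorem (Theorem~\ref{thm:comb}(2)) repeatedly to all components with more than $M$ vertices. When a component with $m$ vertices is split, charge $h^{3/2}m^{-1/2}$ to each of its vertices. The sizes of the components containing a given vertex at least halve at each step, so that vertex is charged at most $4h^{3/2}M^{-1/2}$ in total. We obtain a set $Z_0$ of vertices with
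\[
|Z_0|\le8h^{3/2}M^{-1/2}\beta=\frac\beta{2K},
\]
such that each component of $\G\setminus Z_0$ contains at most $M$ vertices.

Call an open set \emph{slow} if $Q(u)<0$ for some $u\in H^1(\G)$ vanishing outside it. There cannot be more than $N$ disjoint slow sets. Let $Z$ consist of $Z_0$ and all vertices in slow components of $\G\setminus Z_0$. Then $|Z|\le|Z_0|+NM$, and $Z\neq\emptyset$ because $\G$ itself is slow.

Each slow component of $\G\setminus Z$ is a single edge with both ends in $Z$. Delete these edges, at most $N$ in number, and call the result $\HG$. Proposition~\ref{prop:drain} applies to $\HG$ and $Z$, and gives
\[
\beta-N\le\beta(\HG/Z)\le K|Z|\le\frac\beta2+KMN .
\]
Hence $\beta\le2(1+KM)N\le C\delta^{18}h^3N\le Ch^{22}N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minor}]
If $\G$ has no $\mK_h$ minor and violates \eqref{eq:main}, then $\beta<2h^{22}/c$ by Theorem~\ref{thm:minor}. A connected graph of minimal degree at least three has fewer than $3\beta$ edges, so (1) follows. The same bound on $\beta$ and Proposition~\ref{prop:betti} give the upper bound in (2).

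For each prime $q\equiv1\pmod4$ with $q>5$, there is a $6$-regular Ramanujan graph with at most $q^3$ vertices and girth at least $2\log_5q$ \cite{LPS88}. With unit edge lengths it has $\sqrt{\lambda_2}\ge\arccos(\sqrt5/3)$. It has no $\mK_h$ minor if $3q^3<\binom h2$. For large $h$ we can take $q$ of order $h^{2/3}$, which gives the lower bound. For the remaining values of $h$ the circle suffices.
\end{proof}

\subsection{Proof of the estimates in Section~\ref{sec:general}}

Both proofs rest on the following consequence of Theorem~\ref{thm:dir}. We write $B(p,R)$ for an open ball.

\begin{lemma}\label{lem:ball}
For every $p\in\G$ and $0<R<s/2$,
\[
\lambda_2(\G)\le\max\left\{\lD(B(p,R)),\ \frac{\pi^2}{(s-2R)^2}\right\}.
\]
\end{lemma}

\begin{proof}
The closed ball $S$ of radius $R$ contains no cycle. Otherwise, a point of that cycle farthest from $p$ would be joined to $p$ by two shortest paths, giving a cycle of length at most $2R<s$. So some component $U$ of $\G\setminus S$ meets a cycle of $\G$, and Theorem~\ref{thm:dir} applies to it. A path through $U$ between two points of $S$ can be closed to a cycle by an arc of $S$ of length at most $2R$. Hence $\lD(U)\le\pi^2/(s-2R)^2$. The ground states of $B(p,R)$ and $U$ live on disjoint sets, and the min-max principle gives the claim.
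\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
We use the IMS localization formula \cite{CFKS87}. Fix $o\in\Gt$, let $r=\dist(o,\cdot)$, and put $\chi_1=\cos(\pi r/R)$ and $\chi_2=\sin(\pi r/R)$. For compactly supported $0\ne f\in H^1(\Gt)$,
\[
\sum_{i=1}^2\|(\chi_if)'\|^2=\|f'\|^2+\frac{\pi^2}{R^2}\|f\|^2,\qquad\sum_{i=1}^2\|\chi_if\|^2=\|f\|^2 .
\]
So the restriction of some $\chi_if$ to some component $\Omega$ of $\{\chi_i\ne0\}$ is non-zero and has Rayleigh quotient at most $\|f'\|^2/\|f\|^2+\pi^2/R^2$.

The set $\Omega$ is either $B(o,R/2)$ or a component of $\{a<r<a+R\}$ for some $a\ge0$. In the second case, since $\Gt$ is a tree, all shortest paths from $o$ to $\Omega$ pass through the same point of $\{r=a\}$. In both cases $\Omega$ lies in an open ball of radius $R$. As $2R<s$, the covering map is injective on this ball. Hence $\G$ contains a ball with
\[
\lD(B(p,R))\le\frac{\|f'\|^2}{\|f\|^2}+\frac{\pi^2}{R^2}.
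\]
Apply Lemma~\ref{lem:ball} and take the infimum over $f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:betti}]
By Lemma~\ref{lem:pendant} we may assume that $\G$ has no leaves. We may also assume that $\sqrt{\lambda_2}>\pi/s$. Let $\pi/s<k<\sqrt{\lambda_2}$ and $2R=s-\pi/k$, and fix $p\in\G$. Lemma~\ref{lem:ball} gives $\lD(B(p,R))>k^2$. The ball is a tree, so for $0<t\le R$ the number of points at distance $t$ from $p$ is
\[
w(t)=2+\sum_{\dist(p,v)<t}(\deg v-2).
\]
This is a non-decreasing step function with values in $[2,2\beta]$.

Let $u$ solve $(wu')'=-k^2wu$ with $u(0)=1$ and $u'(0)=0$. If $u$ vanished in $(0,R]$, then $u(\dist(p,\cdot))$, cut off at the first zero, would be a test function on the ball with Rayleigh quotient $k^2$. So $u>0$ and $u'\le0$ on $[0,R]$, and
\[
\theta=\arctan\Big(-\frac{u'}{ku}\Big)\in[0,\pi/2).
\]
Between the jumps of $w$ we have $\theta'=k$. Where $w$ jumps from $w_-$ to $w_+$, the quantity $\log\tan\theta$ drops by $\log(w_+/w_-)$. Since $(\log\tan)'\ge2$, the angle $\theta$ drops by at most half as much. Therefore
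\[
\frac\pi2>\theta(R)\ge kR-\frac12\log\beta,
\]
that is, $ks<2\pi+\log\beta$. Now let $k\to\sqrt{\lambda_2}$.
\end{proof}

\appendix
\section{Notation and results from the literature}\label{app}

A compact metric graph has finite sets $\mV$ of vertices and $\mE$ of edges, each edge being an interval of finite positive length. Loops and parallel edges are allowed. Paths and cycles are always embedded, and a leaf is a vertex of degree one. We write $|A|$ for the cardinality of a finite set and for the total length of a union of segments.

The space $H^1(\G)$ consists of the continuous functions that are of class $H^1$ on each edge. The standard Laplacian is the operator in $L^2(\G)$ associated with the form $\int_\G|u'|^2$ on $H^1(\G)$. Inserting or suppressing vertices of degree two does not change it.

For an open set $U\subsetneq\G$, the number $\lD(U)$ is the infimum of $\|u'\|^2/\|u\|^2$ over non-zero $u\in H^1(\G)$ vanishing outside $U$. If $U$ is connected, the minimizer (the ground state) can be chosen strictly positive in $U$, and it satisfies the Kirchhoff condition there. The number $\lambda_0(\Gt)$ is the infimum of the same quotient over compactly supported functions on $\Gt$.

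The first fact is well known. It follows from the min-max principle on extending test functions by constants.

\begin{lemma}\label{lem:pendant}
Let $\G_0$ be a connected subgraph of $\G$ such that the closure of each component of $\G\setminus\G_0$ meets $\G_0$ in one point. Then $\lambda_n(\G)\le\lambda_n(\G_0)$ for all $n$.
\end{lemma}

\begin{theorem}[{\cite[Theorem 1.3]{BKKM23}}]\label{thm:dir}
Let $S\subset\G$ be a non-empty closed set with finitely many components, and let $U$ be a component of $\G\setminus S$. Suppose that $\overline U$ contains a cycle or a path joining two distinct points of $S$, and let $\sigma$ be the least length of such a cycle or path. Then $\lD(U)\le\pi^2/\sigma^2$. Equality holds if and only if $U$ is a star with at least two legs, all of length $\sigma/2$ and all ending in $S$.
\end{theorem}

\begin{theorem}[{\cite{Ari16}, \cite[Theorem 4.9]{BKKM17}}]\label{thm:ariturk}
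If $\G$ has no leaves and is not a circle, then $\sqrt{\lambda_n(\G)}\le\pi(n-2+\frac32\beta)/L$ for all $n\ge2$.
\end{theorem}

A \emph{hyperideal polyhedron} is a convex polyhedron in $\Hyp$ which, in the Klein model, is the intersection of $\Hyp$ with a projective polyhedron whose vertices all lie outside $\Hyp$ and whose edges all meet $\Hyp$.

\begin{theorem}[\cite{BB02}; see also \cite{Sch02}]\label{thm:BB}
Let $\Gh$ be polyhedral in the sense of Definition~\ref{def:poly}. Then $\Gh$ is the dual graph of a hyperideal polyhedron, whose faces $F_v$ and $F_w$ meet at exterior dihedral angle equal to the length $\ell_{vw}$ of the edge $vw$. A vertex of the polyhedron lies on the sphere at infinity only if the corresponding face of $\Gh$ has perimeter $2\pi$.
\end{theorem}

\begin{theorem}\label{thm:comb}
Let $h\ge4$, and consider a graph with $m$ vertices and no $\mK_h$ minor.
\begin{enumerate}
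\item \cite{Kos84,Tho84} If the graph is simple, it has at most $\delta(h)m$ edges, where $1\le\delta(h)\le Ch\sqrt{\log h}$ and $C$ is absolute.
\item \cite{AST90} There is a set of at most $h^{3/2}m^{1/2}$ vertices whose removal leaves no component with more than $m/2$ vertices.
\end{enumerate}
\end{theorem}

\end{document}
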